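# Loop Order of Effective Operators for Dark Matter Interactions at Arbitrary Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine at which loop order a renormalizable theory can generate the operators that couple the Standard Model with right-chiral neutrinos to singlet dark matter. The mass dimension $d$ is arbitrary. For a class of operators with $n\ge4$ fields, the number of independent operators grows at least as $d^{3n-11}$. We show that the Wilson coefficients produced through $L$ loops, by all renormalizable completions together, span a space of dimension $O(d^{\max(n_M+3L-4,\,0)})$, where $n_M$ counts the scalars and fermions. Hence no fixed loop order generates all operators.

For classes without field strengths the exponent is sharp. If $n\ge5$ and $L\ge1$, the dimension grows exactly as $d^{\min(n+3L-4,\,3n-11)}$, so a non-vanishing fraction of the operators is generated if and only if $L\ge(2n-7)/3$. All of them are generated by $6n-9$ loops. For four matter fields we give the full classification. Trees suffice up to dimension 11, loop-generated operators appear at dimension 12, and one loop suffices at every dimension.

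## Introduction

If dark matter (DM) communicates with the Standard Model (SM) through heavy particles, its low-energy interactions are described by an effective Lagrangian. Two pieces of information make this description useful: a basis of operators, and the loop order at which a weakly coupled theory can produce each of them. Duch [1], and then Duch, Grządkowski and Wudka [2], obtained both up to dimension 6 for a dark sector with a scalar, chiral fermions and a vector. The bases were later generalised [3, 4] and extended to dimension 8 [5]. At any dimension they can be counted and constructed with on-shell methods [6, 7].

Much less is known about the loop order. The division into potentially tree-generated and loop-generated operators goes back to [8, 9]. Craig, Jiang, Li and Sutherland [10] carried it to dimension 8 in a generic theory, and theirs is the work closest to ours. There are tree-level and one-loop dictionaries for the SM at dimension 6 [11, 12], and a partial-wave method for identifying tree-level mediators [13]. Tree-level completions have been listed for particular operators of higher dimension, see for example [14]. The selection rules of [15, 16] hold at arbitrary loop order, but they concern operator mixing rather than matching. We know of no earlier classification of matching contributions that covers all dimensions and all loop orders.

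Such a classification is the subject of this work. It rests on a comparison of two numbers. An $n$-particle amplitude depends on $3n-10$ kinematic invariants, whereas an $L$-loop graph has at most $n+3L-3$ propagators whose masses can be varied. We show that the second number limits the coefficients of every completion, and that suitable graphs reach the limit.

Section 1 defines the space of operators generated through $L$ loops. Section 2 bounds its dimension for all classes (Theorem 1). Section 3 shows how to isolate the contribution of one graph. We use this in Section 4 for operators with four matter fields (Theorem 2 and Table 1), and in Section 5 for those with five or more (Theorems 3 and 4). Three auxiliary lemmas are proved in the appendices.

## 1. Effective operators for $SM\nu_R\times DM$ interactions

### 1.1 Fields and operator classes

The light fields are those of [1]. The standard sector contains the Higgs doublet $\varphi$, the field strengths $X\in\{B,W,G\}$ and the left-handed fermions $\psi\in\{l,q,e^c,u^c,d^c,\nu\}$, where $\nu\equiv\nu_R^c$. The dark sector contains a real scalar $\Phi$, fermions $\Psi\in\{\Psi_L,\Psi_R^c\}$ and a vector $V_\mu$. Each dark field is an SM singlet and is odd under its own $Z_2$.

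We treat $V_\mu$ as an Abelian gauge field, as in the Stueckelberg model, and let it enter through $V_{\mu\nu}$. The light gauge symmetries and the $Z_2$ symmetries generate a group $\mathsf G$. Light masses are set to zero, so corrections of relative order $m/\Lambda$ to Wilson coefficients are dropped.

A *class* is a list of $n\ge4$ fields that contains members of both sectors. Different generations, conjugate fields and the two chiral parts of a field strength count as different fields. We write $n=n_M+n_X$, where $n_M$ counts scalars and fermions and $n_X$ counts field strengths, including $V_{\mu\nu}$. If $n_X=0$ we speak of a *matter class*.

Consider the operators of a class with dimension $d$, modulo total derivatives, equations of motion and operators with more fields. They correspond one-to-one to on-shell contact amplitudes of mass dimension $d-n$ [6, 7]. These are $\mathsf G$-invariant tensors with the required Bose and Fermi symmetry, whose components are polynomials in $\langle ij\rangle$ and $[ij]$ with the required helicities. They are functions on the irreducible variety $Y$ of spinors that conserve momentum. We denote their space by $\mathcal O_d$ and its dimension by $N(d)$.

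Lorentz invariance fixes the parity of $d$. We consider only non-empty classes and $d>4$ of that parity. Asymptotic statements refer to $d\to\infty$ with the class and the loop order fixed.

### 1.2 Number of operators

The invariants $s_{ij}=2p_i\cdot p_j$ generate a ring of dimension $4(n-1)-n-6=3n-10$. Its subring of permutation-symmetric polynomials has the same dimension, and contains the non-zero elements $\sum s_{ij}^2$ and $\sum s_{ij}^3$ of coprime degrees. The subring therefore has at least $c\,k^{3n-11}$ independent elements in every large degree $k$. Multiplying one non-zero contact amplitude by them gives

$$N(d)\ge c'\,d^{\,3n-11}. \tag{1.1}$$

For a matter class, all contact amplitudes are obtained from finitely many structures multiplied by polynomials in $s_{ij}$ (Appendix C). In that case $N(d)\asymp d^{\,3n-11}$, where $\asymp$ means that the ratio of the two sides stays between positive constants.

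### 1.3 Operators generated through $L$ loops

A *completion* is any renormalizable gauge theory with spins $\le1$ that has the above light spectrum and leaves $\mathsf G$ unbroken. Its gauge group, heavy fields, masses and couplings are arbitrary.

We fix an operator basis and the $\overline{\rm MS}$ scheme, with some prescription for evanescent operators. The choice is arbitrary but must be the same for all completions. The Wilson coefficients of a class then form a vector $\sum_\ell C_d^{(\ell)}\in\mathcal O_d$, where $\ell$ is the loop order. We define

$$\mathcal G_L(d)=\operatorname{span}_{\mathbb C}\big\{C_d^{(\ell)}:\ \ell\le L,\ \text{all completions}\big\}\subset\mathcal O_d . \tag{1.2}$$

For $L=0$ this is a linear version of the notion of potentially tree-generated operators [9].

If a basis of $\mathcal G_L(d)$ is extended to a basis of $\mathcal O_d$, the added operators have vanishing coefficients through $L$ loops in every completion. Equivalently, the coefficients obey exactly $N(d)-\dim\mathcal G_L(d)$ independent linear sum rules to that order. Being finite-dimensional, $\mathcal G_L(d)$ is closed under limits and under differentiation with respect to parameters.

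## 2. Generation of effective operators in a general high-energy theory

In this section we bound $\mathcal G_L(d)$ from above.

**Theorem 1.** *For every class and every $L\ge0$,*

$$\dim\mathcal G_L(d)=O\big(d^{\,\max(n_M+3L-4,\;0)}\big), \tag{2.1}$$

*and $\mathcal G_0(d)=0$ if $n_M\le3$. Consequently $\dim\mathcal G_L(d)/N(d)\to0$ whenever*

$$3L<2n_M+3n_X-7 . \tag{2.2}$$

The last statement follows from (1.1) and (2.1). We prove the rest first for off-shell coefficients and then for a non-redundant basis.

### 2.1 Off-shell coefficients

We use the standard result of matching by regions [17]. In dimensional regularization, the bare effective Lagrangian is the sum of the one-light-particle-irreducible graphs, with integrands Taylor expanded in the external momenta. The renormalized off-shell coefficients are the finite parts.

In the background-field Feynman gauge every completion has two properties.

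- Each propagator has a denominator $q^2-M^2$. The numerators of propagators and vertices belong to a fixed finite list of polynomials in momenta, up to constant factors.
- The unbroken generators commute with the mass matrices. Emission of an external light gauge boson therefore does not change the mass of a line.

The *skeleton* of a graph is obtained by deleting the external gauge legs and erasing the resulting two-valent vertices. Counterterm vertices are not erased, and a $j$-loop counterterm is given order $j$.

Let the skeleton have $m$ matter legs, $E$ edges and total order $\ell$. Let its vertices have valences $a_v$ and orders $j_v$. From $\sum a_v=2E+m$ and Euler's formula we get

$$m+3\ell-3-E=\sum_v(a_v-3+3j_v)\ \ge 0 . \tag{2.3}$$

The only exception is a single closed line without vertices, for which $m=0$, $\ell=1$ and $E=1$. A graph with $E=0$ gives only terms of dimension at most 4.

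The gauge legs cut an edge $e$ into segments of a common mass $M_e$. Give the segments Schwinger parameters $\alpha_{e,i}$ and put $\alpha_e=\sum_i\alpha_{e,i}$. After integration over loop momenta in $4-2\epsilon$ dimensions, the graph is a sum of terms

$$T\int\prod_{e,i}d\alpha_{e,i}\;e^{-\sum_e\alpha_eM_e^2}\;U^{\epsilon-2-b}\;Z(\alpha_{e,i};p)\;e^{-F(\alpha_{e,i};p)/U}. \tag{2.4}$$

Here $U$ and $F$ are the Symanzik polynomials, without mass terms, and $U$ depends only on the sums $\alpha_e$. The numerator $Z$ is polynomial in $p$ and is a homogeneous polynomial in the parameters. The tensor $T$ carries the external gauge indices and absorbs couplings, numerator masses and $\epsilon$-dependent constants.

For fixed legs and fixed $\ell$, only finitely many $(U,F,Z,b)$ occur, and this list does not depend on the completion. The tensor $T$ lies in a fixed finite-dimensional space.

The part of (2.4) with operator dimension $d$ involves $ZF^k$ with $k=O(d)$. Write $\alpha_{e,i}=\alpha_e\tau_{e,i}$ and integrate over the fractions $\tau_{e,i}$, which appear only in $ZF^k$. The result is a homogeneous polynomial of degree $O(d)$ in the $E$ variables $\alpha_e$,

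$$\sum_\mu \alpha^\mu A_\mu(p),$$

and it has $O(d^{E-1})$ terms.

The polynomials $A_\mu$ are the same for every completion. The masses and the regulator enter only through the scalar integrals that multiply them. Hence all finite parts associated with a skeleton with $E\ge1$ edges lie in one space of dimension

$$O(d^{\,E-1}). \tag{2.5}$$

### 2.2 Reduction to a non-redundant basis

Field redefinitions and the removal of evanescent operators feed other off-shell coefficients into a given class, and they do so non-linearly. We must check that this does not spoil the bound.

The coefficients in the chosen basis are fixed by requiring that they reproduce the on-shell amplitudes of the off-shell Lagrangian. This condition expresses an $n$-field coefficient at order $L$ through graphs of the effective theory whose other vertices have already been determined. We solve it recursively in $n+2L$.

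The coefficient then becomes a finite sum over connected graphs with the same $n$ legs and total order $L$, whose vertices are off-shell coefficients. Each graph contributes a multilinear function of its vertices. That function depends on the basis and the scheme, but not on the completion. Since no light mass is present, the dimensions of the vertices obey $\sum_v(d_v-4)=d-4$.

Consider one such graph and choose a skeleton, with $E_v$ edges, for each vertex. Insert these skeletons into the graph. Then remove the external gauge legs, together with any tree-level branches that carry only gauge legs. This gives a skeleton of order $L$ with $n_M$ legs, in which the inserted edges survive, possibly subdivided. By (2.3),

$$\sum_vE_v\le\max(n_M+3L-3,\,1).$$

If $L=0$ and $n_M\le3$, every $E_v$ vanishes and no operator with $d>4$ arises.

Suppose that $w$ vertices have $d_v>4$. There are $O(d^{w-1})$ ways to distribute the dimension among them. For each distribution, (2.5) and multilinearity confine the result to a space of dimension $O(\prod_vd^{E_v-1})$, where the product runs over these $w$ vertices. The remaining vertices contribute a bounded factor. The total is $O(d^{\sum E_v-1})$, which proves Theorem 1. $\square$

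## 3. Operators generated by a single graph

From now on we consider matter classes. To bound $\mathcal G_L(d)$ from below, we show that it contains the Schwinger integrand of any graph built from cubic scalar and Yukawa vertices.

Let $\Gamma$ be a connected trivalent graph with $L$ loops whose legs are the fields of the class. Some of its edges are fermionic. They form disjoint lines, which either join the fermion legs in pairs or are closed. Each fermionic edge is of *mass type*, with numerator $1$, or of *momentum type*, with numerator $q\cdot\sigma$. The assignment must be consistent with the chiralities along each line.

We use the electrical interpretation of Schwinger parameters [18]. Let $\bar q_e$ be the currents that flow when the $\alpha_e$ are resistances and the external momenta are injected. In Euclidean conventions the integrand is $U^{-2}J_\alpha$, with

$$J_\alpha=(Z_b+Z_{b-2}+\dots)\,e^{-Q_\alpha},\qquad Q_\alpha=\frac FU=\sum_e\alpha_e\bar q_e^{\,2}. \tag{3.1}$$

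Here $b$ is the number of momentum-type edges, and $Z_b$ is the product of the spinor chains evaluated at $q_e=\bar q_e$. The terms $Z_{b-2},\dots$ come from contracting pairs of loop momenta. The subscript gives the degree in momenta.

**Lemma 1.** *Let $T$ be a $\mathsf G$-invariant tensor and let $\alpha$ be any complex parameters with $U\ne0$. Sum $TJ_\alpha$ over permutations of identical fields, with Fermi signs. The part of the result with operator dimension $d$ belongs to $\mathcal G_L(d)$.*

*Proof.* Introduce a separate heavy field of mass $M_e$ for each edge: a complex scalar or a Dirac fermion $(\chi_e,\chi_e^c)$. Choose a rooted spanning tree of $\Gamma$. An edge of the tree carries the tensor product of the $\mathsf G$-representations of the legs beyond it. All other edges are singlets.

For each vertex $v$ introduce one interaction with coupling $g_v$, together with its conjugate. The root contracts its indices with $T$, and the other vertices use the identity. A scalar edge has its field at one end and the conjugate field at the other. A mass-type edge has $\chi_e$ and $\chi_e^c$ at its ends, and a momentum-type edge has $\chi_e$ and $\chi_e^\dagger$. With positive quartic couplings and small $g_v$ this is a completion. It is anomaly free because the heavy fermions are vector-like.

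The vector $C^{(L)}_d$ is a polynomial in $g_v$ and $g_v^*$, so the coefficient of each monomial belongs to $\mathcal G_L(d)$. Take the monomial $\prod_vg_v$. It already contains all $n+2L-2$ cubic vertices available at this order, and its heavy fields can be contracted in only one way. Its coefficient is therefore the symmetrized, renormalized graph $\Gamma$. Products of lower-order coefficients cannot contain this monomial, because the heavy lines of $\Gamma$ are connected.

Divide by the factors $M_e$ of the mass-type edges and differentiate $\kappa$ times with respect to each $M_e^2$. For large $\kappa$ this removes the counterterms, which are polynomial in the masses of the subgraph they replace, and makes the integral converge absolutely. Thus $\mathcal G_L(d)$ contains the dimension-$d$ part of the symmetrized integral

$$T\int\prod_e d\alpha_e\,\alpha_e^{\kappa}\;e^{-\sum\alpha_eM_e^2}\,U^{-2}J_\alpha$$

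for all positive masses.

A linear functional that annihilates $\mathcal G_L(d)$ annihilates all these integrals. By uniqueness of the Laplace transform it annihilates the integrand for all positive $\alpha$. The dimension-$d$ part of the integrand is rational in $\alpha$, so the same holds whenever $U\ne0$. $\square$

## 4. Operators with four matter fields

These operators describe $2\to2$ scattering, annihilation and production of dark matter. We label the dark fields $1,2$ and the standard fields $3,4$, and put $s=s_{12}$, $t=s_{13}$ and $u=s_{14}$, so that $s+t+u=0$.

Gauge and $Z_2$ invariance leave the eight types of classes in Table 1, together with their conjugates. Each has a single gauge structure. Its contact amplitudes have the standard form of a fixed spinor factor times a homogeneous polynomial $f(t,u)$ of degree $k$ [7].

In the last row we use $\zeta=\langle12\rangle\langle34\rangle/s$. Since $\zeta t=\pm\langle13\rangle\langle24\rangle$, the amplitude $\zeta f$ is polynomial for $k\ge1$.

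**Theorem 2.** *For these classes $\mathcal G_0(d)$ is the space given in Table 1, and $\mathcal G_1(d)=\mathcal O_d$ for every $d$.*

| Class | Amplitude | $f$ under $t\leftrightarrow u$ | $d$ | $N(d)$ | Tree-generated $f$ | Lowest $d$ needing a loop |
|---|---|---|---|---|---|---|
| $\Phi^2\varphi\varphi^\dagger$ | $f$ | even | $4+2k$ | $\lfloor k/2\rfloor+1$ | $s^k,\ t^k+u^k,\ t^{k-1}u+tu^{k-1}$ | 16 |
| $\Phi^2\psi\bar\psi$ | $\langle3\vert p_1\vert4]f$ | odd | $6+2k$ | $\lceil k/2\rceil$ | $t^k-u^k$ | 12 |
| $\Phi^2\nu\nu$ | $\langle34\rangle f$ | even | $5+2k$ | $\lfloor k/2\rfloor+1$ | $s^k,\ t^k+u^k$ | 13 |
| $\Psi^2\varphi\varphi^\dagger$ | $\langle12\rangle f$ | even | $5+2k$ | $\lfloor k/2\rfloor+1$ | $s^k,\ t^k+u^k$ | 13 |
| $\Psi\bar\Psi\varphi\varphi^\dagger$ | $\langle1\vert p_3\vert2]f$ | any | $6+2k$ | $k+1$ | $s^k,\ t^k,\ u^k$ | 12 |
| $\Psi\bar\Psi\psi\bar\psi$ | $\langle13\rangle[24]f$ | any | $6+2k$ | $k+1$ | $s^k,\ t^k,\ u^k$ | 12 |
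| $\Psi^2\bar\nu\bar\nu$ | $\langle12\rangle[34]f$ | even | $6+2k$ | $\lfloor k/2\rfloor+1$ | $s^k,\ t^k+u^k$ | 14 |
| $\Psi^2\nu\nu$ | $\zeta f$ | even | $4+2k$ | $\lfloor k/2\rfloor+1$ | $s^k,\ t^k+u^k$ | 12 |

*Table 1. Operators with two dark and two standard matter fields, for fixed generation indices and $d>4$. The polynomials in the sixth column span $\mathcal G_0(d)$. They are linearly dependent for small $k$.*

### 4.1 Tree-generated operators

There are no three-field operators with $d>4$ at tree level. The coefficient is therefore the Taylor expansion of the graphs with one heavy propagator $1/(x-M^2)$, where $x\in\{s,t,u\}$. As in the partial-wave analysis of [13], we go through the possible spins.

- A **scalar** couples to two scalars, or to two fermions of equal chirality through $\langle ab\rangle$ or $[ab]$.
- A **fermion** joins two scalar–fermion pairs. Its numerator is $M\langle ac\rangle$, $M[ac]$ or $\langle a|p_b|c]$.
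- A **vector** couples to the currents $(p_a-p_b)^\mu$ and $\langle a|\gamma^\mu|b]$. Both are conserved, so the longitudinal part of the propagator drops out. The current of $\Phi\Phi$ vanishes.

In all cases but one, the numerator is proportional to the spinor factor of Table 1, or to $\zeta x$ in the last row. The exchange then gives $f\propto x^k$, symmetrized as required. In the class $\Phi^2\psi\bar\psi$ nothing can be exchanged in the $s$ channel.

The exception is a vector in the crossed channels of $\Phi^2\varphi\varphi^\dagger$. It gives

$$t^{k-1}(s-u)+u^{k-1}(s-t)=-(t^k+u^k)-2(t^{k-1}u+tu^{k-1}).$$

Thus $\mathcal G_0(d)$ is contained in the listed space.

Conversely, every scalar and fermion exchange is realised by Lemma 1 with $L=0$. Vector exchange must be realised in a gauge theory. For this we let the light fields mix with heavy charged partners, as in [19].

For the $s$ channel, add a $U(1)$ broken by a singlet scalar. Give each of the two light fields a heavy partner of unit charge, either a Dirac fermion or a complex scalar. The symmetry-breaking field mixes each light field with its partner, so both light eigenstates couple to the new vector.

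For the crossed channels, let $R$ be the real representation of $\mathsf G$ formed by the dark field and the standard multiplet. Gauge a new $SO(\dim R)$. Break it with a scalar $\Sigma$ in the representation $(R,\text{vector})$, whose expectation value is proportional to the identity. A diagonal copy of $\mathsf G$ stays unbroken. Add a heavy Dirac fermion or real scalar in the vector representation, and let it mix with both light fields through $\Sigma$. The generators that rotate the dark direction of $R$ into the standard ones then couple to the mixed current of the light eigenstates. No other vector couples to the dark field.

In both models any combination of generations can be chosen to mix. The accompanying scalar and fermion exchanges already lie in $\mathcal G_0(d)$ and can be subtracted. This proves the statement about $\mathcal G_0$. The last column of Table 1 follows by comparing dimensions.

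### 4.2 Loop-generated operators

For a box graph with massless legs,

$$Q_\alpha\propto(\alpha_1\alpha_3\,x+\alpha_2\alpha_4\,x')/U ,$$

where $x$ and $x'$ are two different Mandelstam variables. The powers $Q_\alpha^k$ therefore span all polynomials of degree $k$.

Order the legs as $(1,3,2,4)$ for $\Psi\bar\Psi\psi\bar\psi$, and as $(1,2,3,4)$ otherwise. Join neighbouring fermion legs by a single fermionic edge. For equal chiralities the edge is of mass type and gives $\langle ab\rangle$ or $[ab]$. For opposite chiralities it is of momentum type. It then gives the spinor factor of Table 1 times $\pm\alpha_e/U$, where $e$ is the opposite edge of the box.

By Lemma 1, the first seven rows are generated completely at one loop. In the last row the box gives all even $f$ divisible by $s$. Together with the tree-level polynomials $t^k+u^k$, these span all even $f$: for even $k$ the polynomial $t^k+u^k$ does not vanish at $s=0$, and for odd $k$ every even $f$ is divisible by $s$. This proves Theorem 2. $\square$

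As an example, take $\Psi\bar\Psi\psi\bar\psi$ at dimension 12, with $f=c_0t^3+c_1t^2u+c_2tu^2+c_3u^3$. Every completion obeys $c_1=c_2$ at tree level, and a box graph violates this relation.

## 5. Operators with five or more matter fields

### 5.1 Number of operators generated through $L$ loops

Here we show that the exponent of Theorem 1 is attained.

**Theorem 3.** *For every matter class with $n\ge5$ and every $L\ge1$,*

$$\dim\mathcal G_L(d)\asymp d^{\,\min(n+3L-4,\;3n-11)} . \tag{5.1}$$

*In particular, $\dim\mathcal G_L(d)/N(d)$ stays bounded away from zero if and only if $L\ge(2n-7)/3$.*

The upper bound follows from Theorem 1 and Section 1.2. We prove the lower bound in four steps.

**The graph.** Put $P_j=p_1+\dots+p_j$. Start from a path whose edges carry $P_1,\dots,P_{n-1}$. Its first and last edges are the legs $1$ and $n$. For $2\le j\le n-1$, leg $j$ is attached between $P_{j-1}$ and $P_j$. Let $\alpha_j$ be the resistance of the internal edge $P_j$.

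A *chord* $(a,b)$, with $a<b$, is an additional scalar edge from a point of $P_a$ to a point of $P_b$. It adds one loop and three parameters. These are its conductance $c$, which is the inverse of its Schwinger parameter, and the distances $\xi,\eta$ of its endpoints from the part of the path that lies between the two edges. For small conductances,

$$Q_\alpha=\sum_{j=2}^{n-2}\alpha_jP_j^2-\sum_{\rm chords}c\,\Delta^2+O(c^2), \tag{5.2}$$

where

$$\Delta=\xi P_a+W+\eta P_b,\qquad W=\sum_{a<j<b}\alpha_jP_j .$$

**Independent invariants.** As all $c\to0$, the derivatives $\partial Q/\partial\alpha_j$, $\partial Q/\partial c$, $c^{-1}\partial Q/\partial\xi$ and $c^{-1}\partial Q/\partial\eta$ tend to multiples of $P_j^2$, $\Delta^2$, $\Delta\cdot P_a$ and $\Delta\cdot P_b$. Modulo the $P_j^2$, the last three span the same space as

$$P_a\cdot W+\frac{W^2}{2\xi},\qquad P_b\cdot W+\frac{W^2}{2\eta},\qquad P_a\cdot P_b-\frac{W^2}{2\xi\eta}.$$

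Letting $\xi,\eta\to\infty$, we obtain the functions

$$P_j^2\quad(2\le j\le n-2),\qquad\text{and for each chord}\qquad P_a\cdot P_b,\ \ P_a\cdot W,\ \ P_b\cdot W. \tag{5.3}$$

Appendix B gives a set of at most $L$ chords, including $(1,4)$, for which the differentials of (5.3) at a generic point $y\in Y$ have rank

$$\rho=\min(n+3L-3,\;3n-10).$$

Rank cannot increase in a limit. Hence the matrix $\partial_\alpha\partial_yQ$, where $\alpha$ now stands for all the parameters, has generic rank at least $\rho$. The matrix $\partial_\alpha\partial_y\log Q$ differs from $Q^{-1}\partial_\alpha\partial_yQ$ by a matrix of rank one, so its generic rank is at least $\rho-1$.

**Assignment of the fields.** For legs $n-1,n$ choose two different fields that are not fermions of opposite chirality. This is impossible only if all fields are fermions and all fermions of a given chirality are identical. In that exceptional case choose two identical dark fermions. Among the remaining $n-2\ge3$ fields there is again a pair that does not consist of fermions of opposite chirality. Use it for legs $1,2$.

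Join the first fermion leg to the second along the path, the third to the fourth, and so on. A line between equal chiralities consists of mass-type edges.

A line between legs $i<j$ of opposite chirality passes through some $P_m$ with $2\le m\le n-2$. Make one segment of $P_m$ a momentum-type edge, and all other edges of the line mass-type. As $c\to0$, this line gives $\langle i|P_m|j]$ or its conjugate. That function is not identically zero, because each side of $P_m$ contains at least one further leg. Hence $Z_b\not\equiv0$.

**Identical fields.** Let $H$ be the group of those permutations $\sigma$ of identical fields for which $Q_\alpha(\sigma y)/Q_\alpha(y)$ is a constant. Such a $\sigma$ multiplies every function (5.3) by that constant.

For $n\ge5$, the invariants of different channels are not proportional. The constant is therefore 1, and $\sigma$ preserves each set $\{1,\dots,j\}$ with $2\le j\le n-2$. It can only exchange $1\leftrightarrow2$, or $n-1\leftrightarrow n$, or both. The chord $(1,4)$ puts $p_1\cdot p_3$ in the span of (5.3), which excludes $1\leftrightarrow2$.

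So $H$ is trivial, except possibly in the exceptional case. There its two elements give equal terms as $c\to0$, because the two legs are identical gauge singlets joined by a single bracket. In all cases the sum $Z^H$ of $Z_b$ over $H$, with Fermi signs, is not identically zero.

Now choose $(\alpha,y)$ generic, so that the rank condition and $Z^H\ne0$ hold at $(\alpha,\sigma y)$ for every $\sigma$. We may also require that the moduli $|Q_\alpha(\sigma y)|$ differ for different cosets of $H$. Replace $y$ by the image $\sigma y$ with the largest modulus. Near this point, the permutations outside $H$ are exponentially suppressed in $k$.

Take a non-zero component of $T$. By (3.1), the part of the symmetrized integrand with $b+2k$ momenta is

$$\frac{(-Q_\alpha)^k}{k!}\,\big[\,T\,Z^H+O(1/k)\,\big], \tag{5.4}$$

uniformly in a neighbourhood of $(\alpha,y)$. By Lemma 1, for each $\alpha$ this function of $y$ is a component of an element of $\mathcal G_L(d)$. As $k$ varies, $d$ runs through all large values of the allowed parity.

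Restrict $\alpha$ and $y$ to slices of dimension $\rho-1$ on which $\partial_\alpha\partial_y\log Q$ is invertible. By Lemma 2 of Appendix A, the functions (5.4) span a space of dimension at least a constant times $k^{\rho-1}$. This proves Theorem 3. $\square$

### 5.2 Loop order that generates all operators

Theorem 3 leaves open whether some operators are never generated. We now exclude this.

**Theorem 4.** *For a matter class with $n\ge5$ fields, of which $n_F$ are fermions, $\mathcal G_L(d)=\mathcal O_d$ for every $d$ as soon as $L\ge4n+2n_F-9$.*

*Proof.* By Lemma 4 of Appendix C, it is enough to generate a symmetrized product of

- an invariant tensor $T$,
- $n_F/2$ open spinor chains, each with at most three momenta,
- at most one chiral trace of four momenta,
- a monomial $\prod s_{ij}^{k_{ij}}$ with at most $4n-14$ different variables.

Begin with a star whose centre $0$ is joined to the nodes $1,\dots,n$ by scalar edges with $\alpha=1$. Leg $i$ is attached at node $i$. Add the following *links*, each of which adds one loop.

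- For each $s_{ij}$ in the monomial, add a scalar link from $i$ to $j$.
- For a chain $\langle i|p_{a_1}\cdots p_{a_r}|j\rangle$, or a chain with other chiralities, add a fermion line $i\to a_1\to\dots\to a_r\to j$. Its first $r$ links are of momentum type and its last link is of mass type.
- For a trace of $p_ap_bp_cp_e$, add a closed fermion line $0\to a\to b\to c\to e\to0$. Again only the last link is of mass type.

The number of links is at most $(4n-14)+2n_F+5$.

To make the graph trivalent, resolve each node. Attach every fermion line that meets the node to a new scalar edge, and join the scalar edges by a trivalent tree. Merge edges that are left in series, and drop a ray of the star that meets no link. The new edges are given $\alpha=0$. They form a forest, so $U\ne0$ and the loop number is unchanged.

Write the integrand in position space with $x_0=0$. Up to a non-zero factor that depends only on the parameters, it is

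$$J=\int\prod_id^4x_i\;\mathcal Z(x)\,\exp\Big[\sum_i\big(ip_i\cdot x_i-\tfrac14x_i^2\big)-\tfrac14\sum_{\rm links}c_{vw}(x_v-x_w)^2\Big]. \tag{5.5}$$

The $c_{vw}$ are the conductances of the links. The numerator $\mathcal Z(x)$ is the product of the chains, with a factor $(x_v-x_w)\cdot\sigma$ for each momentum-type link.

Take the Taylor coefficient of $\prod c_{ij}^{k_{ij}}$ at $c=0$, where the product runs over the scalar links. It is the Fourier transform of a Gaussian times $\mathcal Z(x)\prod(x_i-x_j)^{2k_{ij}}$. It therefore equals $e^{-\sum p_i^2}$ times a polynomial in the momenta, and on shell the exponential is 1. The part of highest degree is a non-zero multiple of

$$\mathcal Z(p)\prod(p_i-p_j)^{2k_{ij}},$$

where $p_0=0$.

On shell, $(p_i-p_j)^2=-s_{ij}$. Using $\langle i|p_i=0$ and $p_ap_a=0$, we also have

$$\langle i|(p_i-p_{a_1})(p_{a_1}-p_{a_2})\cdots(p_{a_{r-1}}-p_{a_r})=(-1)^r\langle i|p_{a_1}\cdots p_{a_r},$$

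and the trace simplifies in the same way. The part of highest degree is thus exactly the required product. It belongs to $\mathcal G_L(d)$ by Lemma 1. $\square$

Table 2 illustrates Theorems 1 and 3.

| Class | $(n_M,n_X)$ | Loops needed for a non-vanishing fraction |
|---|---|---|
| $\Phi^2X^2$, $V^2\varphi\varphi^\dagger$ | $(2,2)$ | at least 1 |
| $V^2X^2$ | $(0,4)$ | at least 2 |
| $\Phi^2X^3$ | $(2,3)$ | at least 2 |
| $\Phi^2\,l\,e^c\varphi^\dagger$ | $(5,0)$ | exactly 1 |
| $\Phi^4\varphi\varphi^\dagger$, $\Phi^2(\varphi\varphi^\dagger)^2$ | $(6,0)$ | exactly 2 |
| $\Phi^2(\varphi\varphi^\dagger)^a$, $a\ge2$ | $(2a+2,0)$ | exactly $\lceil(4a-3)/3\rceil$ |

*Table 2. The lowest loop order at which the generated fraction of a class does not tend to zero as the number of derivatives grows.*

## Conclusions

The division of dark matter operators into tree- and loop-generated ones is the first step of an unbounded hierarchy. For every $L$ there are operators whose coefficients vanish through $L$ loops in all renormalizable completions. In any class that satisfies (2.2), almost all operators of high dimension are of this kind. The statement holds in any fixed basis and allows for heavy gauge bosons.

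For operators built from scalars and fermions we found the exact growth exponent at every loop order $L\ge1$. For $n\ge5$, the smallest loop order $L_{\rm all}$ that generates the whole class at every dimension obeys

$$\Big\lceil\frac{2n-7}{3}\Big\rceil\le L_{\rm all}\le6n-9 ,$$

so it grows linearly with the number of fields. For $n=4$ we have $L_{\rm all}=1$, and Table 1 gives the tree-generated operators at all dimensions. These results use only the general structure of renormalizable theories and the stated field content.

Several questions remain open. We have not closed the gap between the two bounds on $L_{\rm all}$. For classes with field strengths we proved only the upper bound of Theorem 1, and operators with the longitudinal mode of $V_\mu$ were not considered. For $n\ge5$ we have not found the lowest dimension at which each sum rule appears. Finally, $\mathcal G_L(d)$ records only linear relations among Wilson coefficients. Positivity and experimental limits restrict individual completions further.

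## Appendix A. Rank of a large power of a kernel

The argument below is an elementary use of the Gaussian localisation familiar from the theory of FBI transforms [20].

**Lemma 2.** *Let $f(x,y)$ be holomorphic and non-zero near the origin of $\mathbb C^r\times\mathbb C^r$, with $\det\partial_x\partial_y\log f\ne0$ there. Let $K_k=f^ka_k$, where $0<a_-\le|a_k(x,y)|\le a_+$ near the origin for all large $k$. Then the functions $K_k(x,\cdot)$ span a space of dimension at least $c\,k^r$, with $c>0$.*

*Proof.* Dividing each function by $f(x,0)^k$, we may assume that $\phi=\log f$ obeys $\phi(x,0)=0$. Put

$$g(x,y)=\operatorname{Re}\phi(x,y)-|x|^2 .$$

For $x$ and $y$ in small balls, the real Hessian of $g$ with respect to $x$ is at most $-1$.

A point $x'$ is critical for $g(\cdot,y)$ when $\partial_x\phi(x',y)=2\bar x'$. By the implicit function theorem, this equation has a small solution $y(x')$ for every small $x'$. Concavity then gives

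$$g(x,y(x'))\le g(x',y(x'))-\tfrac12|x-x'|^2 .$$

Let $x_a$ run over the points of a cubic lattice with spacing $B/\sqrt k$ in a fixed small ball of $\mathbb C^r=\mathbb R^{2r}$. Their number is of order $k^r$. Put $y_b=y(x_b)$ and

$$A_{ab}=K_k(x_a,y_b)\,e^{-k|x_a|^2}\,e^{-kg(x_b,y_b)} .$$

Then $|A_{bb}|\ge a_-$ and

$$\sum_{a\ne b}|A_{ab}|\le a_+\sum_{z\in\mathbb Z^{2r}\setminus\{0\}}e^{-B^2|z|^2/2}.$$

For a sufficiently large $B$, independent of $k$, the right-hand side is smaller than $a_-$. The matrix $A$ is then strictly diagonally dominant, hence invertible. The functions $K_k(x_a,\cdot)$ are therefore independent. $\square$

## Appendix B. Choice of the chords

**Lemma 3.** *For $n\ge5$ and $L\ge1$ there is a set of at most $L$ chords, containing $(1,4)$, for which the functions (5.3) have generic rank $\min(n+3L-3,\,3n-10)$ on $Y$.*

*Proof.* Regard $P_1,\dots,P_{n-1}$ as unconstrained vectors in $\mathbb C^4$, and add the $n$ functions $p_i^2$ to the list. The rank on $Y$ equals the rank of the enlarged list at a generic on-shell point, minus $n$. We must therefore obtain rank $\min(2n-3+3L,\,4n-10)$.

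At a generic on-shell point any four of the $P_j$ are linearly independent. To see this, keep one non-zero momentum in each of the five blocks into which they divide the legs. This gives generic five-particle kinematics.

Without chords, the enlarged list is equivalent to the $2n-3$ functions $P_j^2$ and $P_j\cdot P_{j+1}$. A *short* chord $(i,i+3)$ adds $P_i\cdot P_{i+2}$, $P_{i+1}\cdot P_{i+3}$ and $P_i\cdot P_{i+3}$. It thus completes the Gram matrix of four consecutive vectors.

Call $P_1,\dots,P_j$ *rigid* if every variation that annihilates the listed functions of these vectors is an infinitesimal Lorentz transformation. The rank of those functions is then $4j-6$. The chord $(1,4)$ makes $P_1,\dots,P_4$ rigid.

Suppose that $P_1,\dots,P_j$ are rigid. After subtracting a Lorentz transformation, we may take their variations to vanish. We add two chords.

1. **The short chord $(j-1,j+2)$.** It forces the variation of $P_{j+1}$ and $P_{j+2}$ to be a rotation that fixes $P_{j-1}$ and $P_j$. Such rotations form a one-parameter family,
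$$\delta P^\mu=\omega\,\varepsilon^{\mu\nu\rho\sigma}P_{j-1,\nu}P_{j,\rho}P_\sigma .$$
The rank on $P_1,\dots,P_{j+2}$ is $4(j+2)-7$, so it has increased by seven. All seven new functions are therefore independent.

2. **The chord $(j-2,j+3)$.** The variation of $P_{j-2}\cdot W$ is proportional to
$$\omega\,\det(P_{j-2},\,P_{j-1},\,P_j,\ \alpha_{j+1}P_{j+1}+\alpha_{j+2}P_{j+2}).$$
For generic $\alpha$ this forces $\omega=0$. The other four new functions make $\delta P_{j+3}$ orthogonal to $P_{j+3}$, $P_{j+2}$, $P_{j-2}$ and $W$. These vectors are independent for generic $\alpha$, so $\delta P_{j+3}=0$. Thus $P_1,\dots,P_{j+3}$ are rigid, and the five new functions are independent.

Repeating these steps gives the sequence

$$(1,4),\ (3,6),\ (2,7),\ (6,9),\ (5,10),\ \dots$$

Its first $2m-1$ chords use $3m+1$ vectors, and its first $2m$ chords use $3m+3$ vectors. If $3L\le2n-7$, the first $L$ chords therefore fit on the path. Each remaining vector $P_j$ adds the two independent functions $P_j^2$ and $P_j\cdot P_{j-1}$. The total rank is $2n-3+3L$.

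If $3L>2n-7$, let $j=3m+1$ be the largest such number with $j\le n-1$. The first $2m-1$ chords make $P_1,\dots,P_j$ rigid. At most two vectors remain, and each remaining $P_i$ is made rigid by the short chord $(i-3,i)$. This uses $\lceil(2n-7)/3\rceil\le L$ chords and gives rank $4n-10$. $\square$

## Appendix C. Reduction of contact amplitudes

**Lemma 4.** *Every contact amplitude of a matter class is a linear combination of symmetrized products of an invariant tensor, $n_F/2$ open chains with at most three momenta each, at most one chiral trace of four momenta, and a monomial in the $s_{ij}$. For $n\ge5$ the monomial can be chosen to contain at most $4n-14$ different variables.*

*Proof.* In a monomial in spinor brackets, combine $\lambda_i$ and $\tilde\lambda_i$ into $p_i$ as often as possible. One spinor is left for each fermion and none for a scalar. The monomial becomes a product of traces and of open chains that join the fermions in pairs.

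The Clifford algebra reduces every chain to chains with at most three momenta. The coefficients, and also the traces, are polynomials in the $s_{ij}$ and in contractions $\varepsilon(p_a,p_b,p_c,p_e)$. A product of two such contractions is a Gram determinant. A single one is a chiral trace up to a polynomial in the $s_{ij}$. This proves the first statement.

For the second we use the usual reduction modulo minors of a symmetric matrix [21]. Eliminate $p_n$ from the monomial. The matrix $(s_{ij})$ with $i,j\le n-1$ has rank at most four.

Suppose that a monomial contains five different variables $s_{i_rj_r}$ with the same value of $j_r-i_r>0$. Order them so that $i_1<\dots<i_5$, and hence $j_1<\dots<j_5$. Their product is the diagonal term of a vanishing $5\times5$ minor.

Give $s_{ij}$ the weight $(i-j)^2$. By the rearrangement inequality, every other term of this minor has strictly larger weight. We may therefore replace the monomial by monomials of the same degree and larger weight. The weight is bounded at fixed degree, so the process ends.

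In the end at most four variables occur for each value $1,\dots,n-2$ of $j-i$. For the three largest values there are only $3$, $2$ and $1$ variables available. The total is at most $4(n-2)-6=4n-14$. $\square$
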